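# Primitive words are context-free almost everywhere and on every bounded set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The language $Q$ of primitive words has long been conjectured not to be context-free, and every rational subset of $Q$ has density zero. We prove that $Q$ contains a context-free language of density one. This holds under every non-degenerate Bernoulli or ergodic Markov measure, and under a wider class of shift invariant measures. The proof links primitivity to Winkler's clairvoyant demon problem in dependent percolation. We also prove that $Q\cap B$ is context-free for every bounded rational language $B$. The case $B=(ab^*)^n$ is the Kászonyi–Katsura conjecture.

## 1. Introduction

Let $A$ be a finite alphabet containing two distinct letters $a,b$. For a shift invariant probability measure $\mu$ on $A^{\mathbb Z}$, write $\mu(w)$ for the measure of the cylinder of $w$.

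Berthé, Goulet-Ouellet and Perrin [2] proved that every rational language $L$ has a density, meaning that $\mu(L\cap A^n)$ converges in the Cesàro sense. For ergodic $\mu$ they showed that all the density is carried by one $\mathcal J$-class of the syntactic monoid. Positive density therefore forces strong structure on a rational language. Does any of this persist for context-free languages? The main test case is the following.

A nonempty word is *primitive* if it is not of the form $u^k$ with $k\ge2$. Let $Q$ be the set of primitive words. Dömösi, Horváth and Ito [4] conjectured that $Q$ is not context-free; see the monograph [6] and the survey [12]. It is known that $Q$ is neither linear [9] nor unambiguous context-free [15]. There are two natural routes to the conjecture.

**Density.** The language $Q$ has density one under the uniform measure. Sin'ya [16] proved that every rational subset of $Q$ has density zero, and proposed density as an approach to the conjecture.

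By [2, §3.1], his theorem extends to every ergodic measure of full support. Indeed, a rational language of positive density then contains a word $w$ whose syntactic image lies in the minimal ideal. That ideal is a union of groups, so the language also contains a proper power of $w$.

The same statement for context-free languages would prove the conjecture, even if it were known only for density one. I know of no earlier context-free subset of $Q$ with positive density under the uniform measure.

**Bounded languages.** A language is *bounded* if it is contained in some $w_1^*\cdots w_m^*$. Bounded context-free languages have an exact description, due to Ginsburg and Spanier. One may therefore look for a bounded rational $B$ such that $Q\cap B$ is not context-free.

For $B=(ab^*)^n$ this was studied by Dömösi, Horváth, Ito, Kászonyi and Katsura [5] and by Kászonyi and Katsura [10, 11]; see also [6]. They showed that the intersection is context-free when $\sum_{p\mid n}1/p\le 4/5$, the sum being over primes, and in further cases where $n$ has few distinct prime factors. They conjectured that it is context-free for all $n$. To my knowledge this has remained open.

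### New results

Call $s\in A^*$ a *renewal word* for $\mu$ if $\mu(s)>0$ and
$$\mu(usv)\,\mu(s)=\mu(us)\,\mu(sv)\qquad\text{for all }u,v\in A^*.$$
The empty word is a renewal word for a Bernoulli measure. For a Markov measure of order $r$, every word of length $r$ and positive measure is a renewal word.

**Theorem A.**

1. Let $\mu$ be an ergodic measure that has a renewal word and is not supported on a periodic orbit. Then there is a context-free language $L\subseteq Q$ with $\mu(L\cap A^n)\to1$.
2. A single context-free language $L\subseteq Q$ does this for all Bernoulli measures with $\mu(a),\mu(b)>0$.
3. For every $\varepsilon>0$ there is a linear language $L\subseteq Q$ with $\liminf_n\mu(L\cap A^n)\ge1-\varepsilon$ for all those Bernoulli measures.

In the terminology of [16], $Q$ is approximable by context-free languages and measurable by linear ones, although it has the largest possible gap for rational ones.

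**Theorem B.** For every bounded rational language $B$, the language $Q\cap B$ is context-free. In particular, $Q\cap(ab^*)^n$ is context-free for every $n$.

These theorems do not decide whether $Q$ itself is context-free. They show that neither of the two routes above can succeed.

### Results used without proof

Context-free languages are closed under finite union, concatenation, intersection with rational languages, and images and preimages by finite transducers. Linear languages are also closed under such images and preimages. If $L$ is context-free, so is its closure under conjugation, $\operatorname{cyc}(L)=\{vu: uv\in L\}$ [13, 14].

The one deep input is needed only for Theorem A. Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be independent and uniform on $[M]=\{1,\dots,M\}$. The site $(i,j)$, in column $i\ge1$ and row $j\ge1$, is *open* if $X_i\ne Y_j$. An *open path* is a sequence of open sites with steps $(1,0)$ or $(0,1)$. Let $\Omega$ be the event that an infinite open path starts at $(1,1)$.

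**Theorem (Gács [8, Theorem 1]; see also Basu, Sidoravicius and Sly [1]).** If $M$ is large enough, then $\theta:=\mathbb P(\Omega)>0$.

This solves the clairvoyant demon problem of [3] for large complete graphs. Gács states it for simple random walks on $K_M$. The version above follows: deleting immediate repetitions from $X$ or $Y$ gives such a walk, and repeating rows or columns preserves infinite open paths. We fix such an $M$.

## 2. Peelable words

A word of length at least 2 over an alphabet $\Gamma$ is *peelable* if

- its first and last letters differ, and
- either it has length 2, or deleting its first or its last letter leaves a peelable word.

Let $D_\Gamma$ be the set of peelable words.

**Lemma 1.** $D_\Gamma$ is a linear language of primitive words.

*Proof.* Take nonterminals $[c,d]$ for distinct $c,d\in\Gamma$, all of them start symbols, with the rules
$$[c,d]\to cd,\qquad [c,d]\to c\,[e,d]\quad(e\ne d),\qquad [c,d]\to [c,e]\,d\quad(e\ne c).$$
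This linear grammar generates $D_\Gamma$.

Peeling a word of length $N$ produces factors of every length from $N$ down to 2. For $1\le p<N$, the factor of length $p+1$ exhibits two different letters at distance $p$. So the word has no period smaller than $N$. ∎

The aim of this section is the following.

**Proposition 2.** Let $\Gamma=[M]^2$ and let $w$ be uniform in $\Gamma^N$. As $N\to\infty$:

- (a) some conjugate of $w$ is peelable with probability $1-o(1)$;
- (b) $w$ itself is peelable with probability at least $\theta^2/4-o(1)$.

For a word $w_1\cdots w_\ell$, put
$$X_i=w_i,\qquad Y_j=w_{\ell+1-j}.\tag{1}$$
A site $(i,j)$ with $i+j\le\ell$ represents the factor $w_i\cdots w_{\ell+1-j}$, which has length $\ell+2-i-j$. The word is peelable exactly when an open path joins $(1,1)$ to the line $i+j=\ell$.

Gács's theorem does not apply directly, because the two sequences in (1) are reversals of each other. We overcome this by following the left frontier of the percolation, which can be found without looking ahead.

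For any two sequences $X,Y$, let $F(j)$ be the least $i$ such that an open path starting somewhere in row 1 ends at $(i,j)$. Put $F(j)=\infty$ if there is none. Then:

**(F1)** $F$ is nondecreasing, and whether $F(j)=i$ depends only on $X_1,\dots,X_i$ and $Y_1,\dots,Y_j$.

**(F2)** If an open path from $(1,1)$ reaches row $j$, then an open path from $(1,1)$ ends at $(F(j),j)$.

Property (F1) holds because paths are monotone. For (F2), the given path starts weakly to the left of a path realizing $F(j)$ and ends weakly to its right. The two paths therefore share a site, where we switch from the first to the second.

For independent sequences, almost surely every row has closed sites arbitrarily far to the right. So, almost surely on $\Omega$, (F2) applies to every row.

The next lemma adapts the edge-speed argument for ordinary oriented percolation [7].

**Lemma 3.** For independent $X,Y$, there is $\gamma\in[0,1]$ such that $F(j)/j\to\gamma$ in probability.

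*Proof.* Put $G(j)=F(j)-1$ and $\gamma=\sup_j\mathbb E\,G(j)/j\in[0,\infty]$.

Fix $j$ and let $c_0=1$. Let $c_t$ be the least column in which row $tj$ is reached by an open path starting in row $(t-1)j+1$ at a column $\ge c_{t-1}$. Put $c_t=\infty$ if there is no such path. By induction, $F(tj)\ge c_t$.

Given finite values of $c_1,\dots,c_{t-1}$, the letters $X_i$ with $i>c_{t-1}$ and $Y_{i}$ with $i>(t-1)j$ are still independent and uniform. The value of $X_{c_{t-1}}$ does not affect the law of the next increment, by symmetry of the alphabet. Hence the increments $c_t-c_{t-1}$ are independent copies of $G(j)$, up to the first infinite one. The strong law of large numbers and (F1) give $\liminf_m F(m)/m\ge\mathbb E\,G(j)/j$ almost surely. Since $j$ was arbitrary,
$$\liminf_m G(m)/m\ge\gamma\quad\text{almost surely.}\tag{2}$$

An infinite path has infinitely many sites $(i,j)$ with $i\le j$, or infinitely many with $j\le i$. By symmetry, an infinite open path from $(1,1)$ of the first kind exists with probability at least $\theta/2$. On that event $F(j)\le j$ infinitely often. So (2) gives $\gamma\le1$.

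By (2) and dominated convergence, $\mathbb E(\gamma-G(m)/m)^+\to0$. Also $\mathbb E\,G(m)/m\le\gamma$. Together these give $\mathbb E\,|G(m)/m-\gamma|\to0$. ∎

Let $u_\ell$ be the probability that a uniform word in $[M]^\ell$ is peelable.

**Lemma 4.** For all large $m$ there is $\ell\in[\theta m/8,\,m]$ with $u_\ell\ge\theta/4$.

*Proof.* Let $E(i,j)$ be the event that $F(j)=i$ and an open path joins $(1,1)$ to $(i,j)$. It depends only on $X_1,\dots,X_i,Y_1,\dots,Y_j$.

When $i+j=\ell$, these variables occupy distinct positions of the word in (1). So $E(i,j)$ has the same probability for a uniform word as for independent sequences, and it implies that the word is peelable. The events $E(i,j)$ with $i+j=\ell$ are disjoint, because $F(j)+j$ is strictly increasing wherever it is finite, for any two sequences. Therefore
$$u_\ell\ge\sum_{i+j=\ell}\mathbb P(E(i,j)),$$
where the right side is computed for independent sequences.

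Sum over $\ell\le m$ and keep only the terms with $j\le j_0:=\lfloor 2m/5\rfloor$. By (F1), (F2) and Lemma 3,
$$\sum_{\ell\le m}u_\ell\ \ge\ j_0\,\mathbb P\big(\Omega\text{ and }F(j_0)+j_0\le m\big)=\Big(\frac{2\theta}5-o(1)\Big)m.$$
If no $\ell$ as in the statement existed, the left side would be at most $\theta m/8+\theta m/4=3\theta m/8$. This is impossible for large $m$. ∎

*Proof of Proposition 2.* View $w$ as two independent uniform tracks in $[M]^N$, with positions taken modulo $N$. We use the first track to peel most of the word, and the second track to finish.

Fix an integer $R\ge1$. Choose $\ell$ by Lemma 4 with $m=\lfloor N/(4R)\rfloor$. Put
$$\eta=\frac{\theta}{200R},\qquad j_N=\Big\lfloor\frac{(1-2\eta)N}{1+\gamma}\Big\rfloor .$$
For large $N$ we have $3\eta N+2\le\ell\le N/(4R)$.

Let $\Omega_N$ be the event that an open path joins $(1,1)$ to a site $(i,j_N)$ with
$$(1-3\eta)N\le i+j_N\le(1-\eta)N.$$
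For independent sequences, (F2) and Lemma 3 give $\mathbb P(\Omega\setminus\Omega_N)\to0$.

For a two-sided sequence $Z$ and an integer $c$, let $\Omega^c$ and $\Omega_N^c$ be these events for $X_i=Z_{c+i}$ and $Y_j=Z_{c+1-j}$. The event $\Omega^c_N$ depends on a fixed interval of at most $(1-\eta)N$ positions around $c$. Call $c$ a *good cut* if $\Omega^c_N$ holds for the periodic extension of the first track of $w$.

*Good cuts are frequent.* Let $Z$ be independent and uniform, and let $\delta>0$. By ergodicity there is $J$ with $\mathbb P(\bigcup_{0\le c<J}\Omega^c)\ge1-\delta$. Hence
$$\mathbb P\Big(\bigcup_{0\le c<J}\Omega_N^c\Big)\ge1-\delta-o(1).$$
For large $N$ this union depends on at most $N$ consecutive letters. So it has the same probability for the periodic extension of the first track. Since $\delta$ is arbitrary and the law of $w$ is invariant under rotation, any prescribed interval of length $\sqrt N$ contains a good cut with probability $1-o(1)$. In the same way, $0$ is a good cut with probability at least $\theta-o(1)$.

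*Finishing.* Let $c$ be a good cut. Following the open path, we can peel the conjugate $w_{c+1}\cdots w_{c+N}$ down to a factor of length at most $3\eta N+2$ that contains position $c+1-j_N$. Stop when the length is $\ell$, and let $I_c$ be the remaining interval of positions. If the second track is peelable on $I_c$, then the whole conjugate is peelable.

With probability $1-o(1)$ there are good cuts $c_0,\dots,c_{R-1}$ with $|c_r-rN/R|\le\sqrt N$. Choose them and their paths by a fixed rule that depends only on the first track. Each $I_{c_r}$ has length at most $N/(4R)$ and contains $c_r+1-j_N$. So these intervals are pairwise disjoint modulo $N$.

Given the first track, the second track is therefore peelable on these intervals independently, each with probability $u_\ell\ge\theta/4$. The probability that no conjugate is peelable is at most $(1-\theta/4)^R+o(1)$. Since $R$ is arbitrary, this proves (a). Using only the cut $0$ proves (b). ∎

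## 3. Proof of Theorem A

We extract a nearly uniform word over $\Gamma$ from a $\mu$-random word, by a finite transducer that respects powers.

**Return words.** Let $s$ be a renewal word. A *return word* is a nonempty word $\rho$ such that $s$ occurs exactly twice in $s\rho$, as a prefix and as a suffix. If $s$ is empty, the return words are the letters.

A two-sided periodic word containing $s$ factors into return words, by cutting after each occurrence of $s$. Conversely, in any two-sided concatenation of return words, the occurrences of $s$ end exactly at the cuts.

By Poincaré recurrence, almost every occurrence of $s$ is followed by an infinite sequence of return words. If only one return word $\rho$ had $\mu(s\rho)>0$, the orbit of $\rho^{\mathbb Z}$ would have positive measure, and hence full measure by ergodicity. So there are distinct return words $\alpha,\beta$ with $\mu(s\alpha),\mu(s\beta)>0$.

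Identify $\Gamma$ with $\{1,\dots,T\}$ and put
$$\pi_j=\alpha\alpha\,\beta^{j}\,\alpha\,\beta^{T+1-j}\qquad(1\le j\le T).$$
These words all have the same length. For return words $\rho_1,\dots,\rho_t$, repeated use of the renewal identity gives
$$\mu(us\rho_1\cdots\rho_tv)=\mu(us)\,\frac{\mu(sv)}{\mu(s)}\prod_{i=1}^t\frac{\mu(s\rho_i)}{\mu(s)}.$$
Hence $\mu(s\pi_j)>0$, and
$$\mu(us\pi_jv)\ \text{ does not depend on }j.\tag{3}$$

**Labels.** In the periodic word $w^{\mathbb Z}$, a *block with label $j$* is an occurrence of $\pi_j$ immediately preceded by $s$. Equivalently, it is an occurrence of $\pi_j$ in the factorization into return words.

As a word in the symbols $\alpha,\beta$, each $\pi_j$ starts with $\alpha\alpha$, contains no other $\alpha\alpha$, and ends with $\beta$. So distinct blocks never overlap. It follows that changing the labels of some blocks neither creates nor destroys a block.

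Let $\lambda(w)\in\Gamma^*$ list the labels of the blocks that start in positions $1,\dots,|w|$, and let $\lambda$ send the empty word to itself. Then
$$\lambda(u^k)=\lambda(u)^k.$$
Each label is determined by a window of bounded length. So $\lambda$ is computed by a finite transducer, which stores a bounded prefix of the input and guesses and verifies a bounded suffix.

Take $\Gamma=[M]^2$ and define
$$L=\lambda^{-1}\big(\operatorname{cyc}(D_\Gamma)\big).$$
This language is context-free. If $w$ is a proper power, then $\lambda(w)$ is empty or a proper power. Conjugates of primitive words are primitive, so Lemma 1 gives $L\subseteq Q$.

**Density.** Draw $w\in A^n$ according to $\mu$. Call a listed block *inner* if it lies, together with the preceding $s$, in positions $1,\dots,n$. At most $C=|s\pi_1|$ listed blocks are not inner.

Call two words equivalent if they differ only in the labels of inner blocks. By (3), equivalent words have equal measure. Conditional on the class of $w$, the word $\lambda(w)$ therefore has a fixed length $N$ and at most $C$ prescribed letters, and its other letters are independent and uniform.

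Let $\varepsilon_N\to0$ be the failure probability in Proposition 2(a). Prescribing at most $C$ letters multiplies probabilities by at most $T^C$. So the conditional probability that $w\notin L$ is at most $T^C\varepsilon_N$. By the ergodic theorem, $N\to\infty$ in probability as $n\to\infty$. This proves part 1.

For part 2, take $s$ empty, $\alpha=a$ and $\beta=b$. Then $L$ does not depend on the Bernoulli measure.

For part 3, make the same choices with $\Gamma=([M]^2)^t$, and take the linear language $\lambda^{-1}(D_\Gamma)\subseteq Q$. Changing any label, inner or not, only permutes the letters of $w$. So under a Bernoulli measure, $\lambda(w)$ is exactly uniform given its length. It is peelable as soon as one of its $t$ independent tracks over $[M]^2$ is. By Proposition 2(b), the failure probability is at most $(1-\theta^2/4)^t+o(1)$. Take $t$ large. ∎

## 4. Context-free tests on a circle

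The rest of the paper proves Theorem B and is independent of Sections 2 and 3.

Fix $n$ and regard $\mathbb Z_n$ as a circle. Call a set $U$ of vectors $x:\mathbb Z_n\to\mathbb N$ *context-free* if the language
$$\{a_0^{x(0)}\cdots a_{n-1}^{x(n-1)}:x\in U\}$$
is context-free, where the $a_t$ are distinct letters. By closure under conjugation, we may equally start the product at any index.

For a prime $p\mid n$, put
$$\Delta_px(t)=x(t+n/p)-x(t).$$
Call $x$ *$p$-symmetric* if $\Delta_px=0$. For squarefree $k\mid n$, let $U_k$ be the set of vectors that are $p$-symmetric for no prime $p\mid k$.

**Theorem 5.** $U_k$ is context-free.

Each prime can be ruled out by one comparison $x(t)\ne x(t+n/p)$. The difficulty is that a pushdown automaton cannot in general carry out comparisons that cross or share an endpoint.

For a closed arc $I=[s,t]=\{s,s+1,\dots,t\}$ with distinct endpoints, write $d_I(x)=x(t)-x(s)$. Signs take values in $\{-,0,+\}$.

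A *test* is a set of vectors, together with a *support* containing all the coordinates on which it depends, built by the following rules.

- **(T0)** The set of all vectors is a test with empty support.
- **(T1)** A condition $\sum_tc_tx(t)\ne0$ with $c_t\in\{0,\pm1\}$ is a test with support $\{t:c_t\neq0\}$.
- **(T2)** For disjoint arcs $I,J$, prescribing the signs of $d_I$, $d_J$ and $|d_I|-|d_J|$ is a test. Its support consists of the four endpoints.
- **(Reading)** If an arc $I$ is disjoint from the support of a test, we may also prescribe the sign of $d_I$. The endpoints of $I$ are added to the support.

**Lemma 6.** There are finitely many tests, and each is context-free.

*Proof.* Finiteness holds because each reading enlarges the support. The language of (T0) is rational, and (T1) needs one counter.

For (T2), start at the first endpoint of $I$. A pushdown automaton checks the sign of $d_I$ and keeps $|d_I|$ tokens. In $J$ it guesses the surplus letters, which are either the first letters at the first endpoint or the last letters at the last endpoint. It matches the other letters of these two endpoints against each other on top of the stack, and compares the surplus with the stored tokens.

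For a reading, again start at the first endpoint of $I$. The new language is a concatenation of two context-free languages. The first uses the letters of $I$ and checks the sign of $d_I$. The second is the old language with the letters of $I$ erased. ∎

A test *excludes* $p$ if it contains no $p$-symmetric vector. Put
$$\kappa_0=0,\qquad\kappa_1=2,\qquad\kappa_r=2^{r+1}-4\quad(r\ge2).$$

**Proposition 7.** Let $k\mid n$ be squarefree with $r$ prime factors. Every $x\in U_k$ lies in a test that excludes all primes dividing $k$ and has support of size at most $\kappa_r$.

This writes $U_k$ as a finite union of tests, and so implies Theorem 5. The size bound is needed for the induction.

## 5. Two selection lemmas

Let $q$ be squarefree, and identify $\mathbb Z_q$ with $\prod_{p\mid q}\mathbb Z_p$. Let $\sigma$ be a function on $\mathbb Z_q$.

- A *$p$-line* is obtained by fixing all coordinates except the $p$-coordinate.
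- A *$p$-pair* consists of two points of one $p$-line at which $\sigma$ takes different values.
- A *selection* is a union of one $p$-pair for each prime $p\mid q$. The pairs may share points.

For $1<d\mid q$, call a set *$d$-spaced* if no two of its points differ by 1 modulo $d$. Such a set is also $d'$-spaced whenever $d\mid d'\mid q$. We say *spaced* for $q$-spaced.

**Lemma 8.** Suppose $q$ has a prime factor at least 5. Let $H$ be empty, or let $q$ be odd and $H$ a single point. If some selection avoids $H$, then some spaced selection avoids $H$.

*Proof.* All pairs below are required to avoid $H$. Let $P$ be the least prime factor of $q$ that is at least 5, and put $d_0=P\gcd(q,6)$.

Joining $y$ to $y\pm2$ makes $\mathbb Z_P$ a cycle, which stays connected when one vertex is removed. Hence there is a $P$-pair whose $P$-coordinates differ by 2. Since $P\ge5$, any set whose $P$-coordinates lie in $\{y,y+2\}$ is $P$-spaced.

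*Step 1: there are pairs for the primes dividing $d_0$ whose union is $d_0$-spaced.*

If $\gcd(q,6)=1$, we have just proved this.

Suppose next that the pairs for the primes dividing $\gcd(q,6)$ can be chosen with a common $P$-coordinate. This is automatic unless $6\mid q$. Let $W$ be their union, and let $W_y$ be its copy with the $P$-coordinate changed to $y$. Call $y$ admissible if $W_y$ avoids $H$. At most one $y$ is not admissible. There are two possibilities.

- Every admissible copy carries the same values of $\sigma$ as $W$. Take a $P$-pair with coordinates $y,y+2$, together with an admissible one of $W_y,W_{y+2}$.
- Some admissible copy carries different values. By connectivity there are admissible $y$ and $y'=y\pm2$ such that $W_y$ carries the same values as $W$ and $W_{y'}$ does not. Then $W_y\cup W_{y'}$ contains all the required pairs.

In both cases the result is $P$-spaced.

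In the remaining case $6\mid q$, the set $H$ is empty, and no 2-pair has the same $P$-coordinate as a 3-pair. Take a 2-pair in the slice with $P$-coordinate $y$, and a 3-pair in the slice with $P$-coordinate $y'$.

On slice $y$, the function $\sigma$ does not depend on the 3-coordinate. So we may give the 2-pair any 3-coordinate $z$. On slice $y'$, it does not depend on the 2-coordinate. So the copy of the 2-pair in slice $y'$ carries two equal values, and one of its points forms a $P$-pair with the corresponding point of the 2-pair.

All the chosen points lie in these two slices. If $y'-y\ne\pm1$, they are $P$-spaced. If $y'-y=\epsilon\in\{1,-1\}$, choose $z$ so that $z+\epsilon$ is not the 3-coordinate of either point of the 3-pair. The chosen points of slice $y$ then have 3-coordinate $z$, and none in slice $y'$ has 3-coordinate $z+\epsilon$. So the set is $3P$-spaced.

*Step 2: adding a prime.*

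Suppose $d_0\mid d$, and we have pairs for the primes dividing $d$ whose union $W$ is $d$-spaced. Let $p$ be a prime dividing $q/d$, so that $p\ge7$.

If some $p$-pair contains a point of $W$, add it. No new residue modulo $d$ appears, so the set stays $d$-spaced.

Otherwise, changing the $p$-coordinate of a point of $W$ does not change its value, provided we avoid $H$. Take any $p$-pair, with $p$-coordinates $y,y'$. Give all the old points one common $p$-coordinate that differs from $y\pm1$, from $y'\pm1$, and from that of $H$. At most five values are forbidden, so this is possible.

The old pairs remain pairs, and their union remains $d$-spaced. The two new points agree modulo $d$. No new point differs from an old one by $\pm1$ modulo $p$. So the whole union is $dp$-spaced.

Repeat Step 2 until $d=q$. ∎

Call a point *essential* if, for some $p$, it belongs to every $p$-pair. If selections exist, any single non-essential point is avoided by some selection.

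**Lemma 9.** If $q$ is odd and a selection exists, then at most one point is essential.

*Proof.* Let $e$ belong to every $p$-pair. Away from $e$, the function $\sigma$ is constant on each $p$-line, and $\sigma(e)$ differs from the other values on its line. Since $p\ge3$, two $p$-pairs meet only in $e$.

Let $p'\ne p$, and consider the plane through $e$ in directions $p$ and $p'$. On this plane minus $e$, the function $\sigma$ is a function $f$ of the $p'$-coordinate. If $f$ is constant, then two $p'$-pairs meet only in $e$, because $p'\ge3$. If $f$ is not constant, then two of the $p-1$ lines in direction $p'$ that miss $e$ contain disjoint $p'$-pairs. So no point other than $e$ is essential. ∎

## 6. Proof of Proposition 7

We use induction on $r$. For $r=0$, use (T0). Assume $r\ge1$, fix $x\in U_k$, and put $h=n/k$.

Suppose $\big(\prod_{p\mid k}\Delta_p\big)x(t)\ne0$ for some $t$. This condition is a test (T1) with $2^r\le\kappa_r$ support points. It excludes every $p\mid k$, because the operators $\Delta_p$ commute. Such iterated differences come from the work of Kászonyi and Katsura. This settles $r=1$, and from now on we may assume
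$$\Big(\prod_{p\mid k}\Delta_p\Big)x=0.\tag{4}$$

### Two primes

Let $k=pp'$ with $p<p'$. By (4), $\Delta_px$ has period $ph$ and $\Delta_{p'}x$ has period $p'h$.

Choose $t,s$ with $\Delta_px(t)\ne0$ and $\Delta_{p'}x(s)\ne0$. By translating them by these periods, we can change $s-t$ by any multiple of $h$. So we may assume
$$p'h<s-t\le(p'+1)h.$$

We have $p+p'+1\le pp'$, with equality only for $k=6$. Hence the arc $[s,s+ph]$ avoids both $t$ and $t+p'h$, unless $k=6$ and $s-t=4h$. Outside that exception, start from the test $\Delta_px(t)\neq0$ and read this arc. The result excludes both primes and has four support points.

In the exceptional case, let $I=[s-h,s]$ and $J=[s+2h,s+3h]$. Every vector $y$ satisfies
$$d_J(y)-d_I(y)=\Delta_2y(s)-\Delta_2y(s-h),$$
$$d_J(y)+d_I(y)=-\Delta_3y(s)-\Delta_3y(s+3h).$$
So $|d_I|=|d_J|$ on every 2-symmetric or 3-symmetric vector.

For $y=x$, recall that $\Delta_2x$ has period $2h$ and changes sign under translation by $3h$, and that $\Delta_3x$ has period $3h$. The right sides are therefore $2\Delta_2x(t)$ and $-2\Delta_3x(s)$, both nonzero. Thus $|d_I(x)|\ne|d_J(x)|$, and a test (T2) excludes both primes.

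### At least three primes

Let $r\ge3$. We use two numerical facts. First,
$$\kappa_j+4(r-j)\le\kappa_r\qquad(0\le j<r).\tag{5}$$
For $j\le2$ the left side is at most $4r\le\kappa_r$, and for $j\ge3$ we have $\kappa_{j+1}-\kappa_j\ge4$.

Second, a squarefree number $K\notin\{1,2,3,6\}$ with $j$ prime factors satisfies
$$K>2\kappa_j.\tag{6}$$
Indeed, $K\ge5$ if $j=1$, $K\ge10$ if $j=2$, and $K\ge30\cdot7^{j-3}$ if $j\ge3$.

Since $x\in U_k$, there is $t_0$ such that $x$ is not constant on $t_0+h\mathbb Z$. For $i\in\mathbb Z_k$, put
$$I_i=[t_0+ih,\ t_0+(i+1)h],\qquad \sigma(i)=\operatorname{sign}d_{I_i}(x).$$
Distinct arcs $I_i,I_{i'}$ are disjoint unless $i-i'=\pm1$. The numbers $d_{I_i}(x)$ sum to zero and are not all zero, so $\sigma$ is not constant.

Let $q>1$ be the product of the primes on whose coordinates $\sigma$ depends. Put $K=k/q$, and let $j<r$ be the number of prime factors of $K$. Write $\mathbb Z_k=\mathbb Z_q\times\mathbb Z_K$ and regard $\sigma$ as a function on $\mathbb Z_q$. Selections exist by the definition of $q$.

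**The extension step.** Let $W\subseteq\mathbb Z_q$ be a selection and let $z\in\mathbb Z_K$. Suppose the arcs indexed by $W\times\{z\}$ are pairwise disjoint and avoid the support of a test containing $x$. Read them, prescribing the signs they have for $x$.

The resulting test contains $x$ and excludes every $p\mid q$. Indeed, the two arcs of a $p$-pair are translates by a multiple of $n/p$, and they are given different signs. The support grows by at most $4(r-j)$.

By induction, $x$ lies in a test that excludes the primes dividing $K$ and has a support $V$ with $|V|\le\kappa_j$. If we can apply the extension step to this test, then (5) completes the proof.

**Case 1: $K\notin\{1,2,3,6\}$.** Each point of $V$ lies in at most two arcs $I_i$. By (6), there is $z$ such that no arc indexed by $\mathbb Z_q\times\{z\}$ meets $V$. These arcs are pairwise disjoint because $K>1$. So the extension step applies with any selection.

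**Case 2: $K\in\{1,3,6\}$.** Here $|V|<K$. Since $r\ge3$, the number $q$ has a prime factor at least 5, and Lemma 8 gives a spaced selection $W$. All the arcs indexed by $W\times\mathbb Z_K$ are pairwise disjoint, so each point of $V$ lies in at most one of them. Hence the extension step applies for some $z$.

**Case 3: $K=2$.** Now $q$ is odd and has a prime factor at least 5. In this case we choose the test for the prime 2 together with the selection.

Put $g=\Delta_2x$. Then $g\ne0$ and $g(t+n/2)=-g(t)$. Let $W$ be a spaced selection. The arcs indexed by $W\times\mathbb Z_2$ are pairwise disjoint, and their union is invariant under translation by $n/2=qh$. We are done in either of two situations.

- *There is a point $t$ outside these arcs with $g(t)\ne0$.* Start from the test $\Delta_2x(t)\ne0$ and apply the extension step.
- *The function $g$ takes different values at the two ends of one of these arcs $I_i$.* Then $d_{I_i}(x)\ne d_{I_{i+q}}(x)$. The test (T2) on these two arcs that contains $x$ excludes 2, and it already prescribes both of their signs. Read the remaining arcs indexed by $W\times\{0\}$.

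In both situations all primes dividing $k$ are excluded, and the support has size at most $4r\le\kappa_r$.

If neither situation occurs, say that $W$ *hides* $g$. This means that $g$ vanishes outside the arcs indexed by $W\times\mathbb Z_2$ and takes equal values at the two ends of each. Suppose, for a contradiction, that every spaced selection hides $g$.

Choose $0\le\tau<h$ such that $G(i)=g(t_0+\tau+ih)$ is not identically zero on $\mathbb Z_k$. We have $G(i+q)=-G(i)$. Let $S\subseteq\mathbb Z_q$ be the image of the support of $G$. We now find a nonempty set $Z$ contained in every spaced selection.

- If $\tau>0$, the point $t_0+\tau+ih$ lies only in the arc $I_i$. So we may take $Z=S$.
- If $\tau=0$, each spaced selection $W$ expresses $S$ as a disjoint union of sets $\{i,i+1\}$, with $i$ ranging over a subset $Z$ of $W$. Then $|S|$ is even, so $S$ is a proper subset of the odd cycle $\mathbb Z_q$. Its partition into consecutive pairs is therefore unique, and $Z$ does not depend on $W$.

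If $|Z|\ge2$, Lemma 9 gives a non-essential point $e\in Z$. Lemma 8 with $H=\{e\}$ then gives a spaced selection that does not contain $Z$, a contradiction.

If $|Z|=1$, let $\zeta$ be a primitive $k$-th root of unity, so that $\zeta^q=-1$. For a suitable $i$ with $G(i)\ne0$, the sum $\sum_{m\in\mathbb Z_k}G(m)\zeta^m$ equals
$$2G(i)\zeta^i\quad\text{if }\tau>0,\qquad\qquad 2G(i)\zeta^i(1+\zeta)\quad\text{if }\tau=0.$$
It is nonzero in both cases. Applying $\Delta_p$ to $g$ multiplies this sum by $\zeta^{-k/p}-1\ne0$. Hence $\big(\prod_{p\mid q}\Delta_p\big)g\ne0$, which contradicts (4).

This proves Proposition 7, and with it Theorem 5. ∎

## 7. Proof of Theorem B

The word $ab^{x(0)}\cdots ab^{x(n-1)}$ is primitive exactly when $x\in U_k$, where $k$ is the product of the primes dividing $n$. So the Kászonyi–Katsura conjecture follows directly from Theorem 5.

For the general case, let $B\subseteq z_1^*\cdots z_m^*$ be rational, with the $z_i$ nonempty. Let $P$ be a common multiple of their lengths.

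Extend a nonempty word $w$ periodically, and call position $j$ a *break* if $w_j\ne w_{j+P}$. A word of $B$ has at most $mP$ breaks per period, since each break lies among the last $P$ positions of one of the $m$ powers. A word with no break is primitive only if its length divides $P$, so there are finitely many such primitive words.

Every other word has a conjugate whose last position is a break. Cut that conjugate after each break, obtaining $v_0\cdots v_{n-1}$. Put $x(i)=|v_i|$. Let $u_i\in A^P$ be the $P$ letters of the periodic extension that begin at the start of $v_i$.

Only the last position of $v_i$ is a break, so $v_i$ is the prefix of length $x(i)$ of $u_iu_iu_i\cdots$. Hence a nontrivial rotational symmetry of the sequence $(u_i,x(i))_{i\in\mathbb Z_n}$ makes the word a proper power. Conversely, if the word is a proper power, translation by the length of its root preserves the breaks and gives such a symmetry.

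Fix $n$ and $u=(u_i)$. Let $k$ be the product of the primes $p\mid n$ for which $u$ is invariant under rotation by $n/p$. Every nontrivial group of rotations contains one of prime order. So the word is primitive exactly when $x\in U_k$.

A finite transducer can check that its input ends with a break and has the data $(n,u)$, while writing $a_0^{x(0)}\cdots a_{n-1}^{x(n-1)}$. By Theorem 5, the primitive words that end with a break and have these data form a context-free language.

Take the union over the finitely many choices of $n\le mP$ and $u$, and close it under conjugation. Add the finitely many primitive words with no break, and intersect with $B$. The result is context-free and equals $Q\cap B$. ∎

## 8. Concluding remark

Fix a bounded language and finitely many measures as in Theorem A. Taking a union of the languages constructed above gives one context-free subset of $Q$ that agrees with $Q$ on the bounded language and has density one under each measure. A proof that $Q$ is not context-free must therefore use primitive words that are atypical for these measures and do not lie in any fixed bounded language.
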